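# Solving the phase diagrams of Kuramoto models in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The multidimensional Kuramoto model with matrix coupling displays disordered, static, rotating and active states. Its phase diagram has been derived for $D=2$ and Lorentzian natural frequencies, while higher dimensions have been charted numerically. Here we show that the model becomes solvable for large $D$. For any coupling matrix and any self-averaging distribution of frequencies, including Lorentzian, Gaussian and uniform ones, the order parameter is the normalized solution of a *linear* integral equation, with error $O(1/D)$. When the dispersion relation has a simple leading unstable root, or conjugate pair of roots, we obtain the fully nonlinear synchronized state in closed form and prove that the error remains $O(1/D)$ for all later times. An explicit criterion decides whether this state is static, rotating or active. For smooth distributions of plane rotations we also prove relaxation to disorder, and find the exact stability boundary of the uniform state in every even dimension. The known planar boundary is the case $D=2$.

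## I. Introduction

Neurons, power generators and swarming agents can adjust their rhythms through mutual interaction. The standard description of this phenomenon is the Kuramoto model [1,2],

$$\dot\theta_i=\omega_i+\frac{k}{N}\sum_{j=1}^N\sin(\theta_j-\theta_i),\tag{1}$$

with frequencies drawn from a density $g(\omega)$. For Lorentzian $g$ and $N\to\infty$, the Ott–Antonsen ansatz reduces it to one equation for the order parameter [3].

Chandra, Girvan and Ott [4] replaced the phases by unit vectors $\sigma_i\in\mathbb R^D$ and the frequencies by random antisymmetric matrices $\mathbf W_i$. With a real coupling matrix $\mathbf K$ [5,6], the equations are

$$\dot\sigma_i=\mathbf W_i\sigma_i+q-(q\cdot\sigma_i)\sigma_i,\qquad q=\mathbf Kp,\qquad p=\frac1N\sum_j\sigma_j .\tag{2}$$

If all $\mathbf W_i$ vanish, the leading eigenvalue of $\mathbf K$ determines the motion [6]. Fariello and de Aguiar [7] studied nonidentical particles. They derived a diagram for $D=2$ and Lorentzian $g$. In simulations with several distributions and $D\le4$ they never found more than four phases: disorder (D), static synchrony (S), rotation with constant $|p|$ (R), and active synchrony with oscillating $|p|$ (A). The planar model also has coexistence regions [8], and has recently been studied with forcing and on rings [9].

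Much less is known for $D>2$. Extensions of the ansatz to real spheres leave one equation for each value of $\mathbf W$, so they do not close for continuous distributions [10]. For scalar coupling there are linear thresholds in even dimensions and a self-consistency equation for $D=3$ [4,11], and synchronization bounds for small frequencies [12]. A recent theory for arbitrary $D$ treats noisy particles with identical frequencies near threshold [13]. We know of no analytical phase diagram for Eq. (2) with distributed frequencies and $D>2$.

Here we obtain such diagrams for large $D$, with no restriction to Lorentzian or narrow distributions, or to the vicinity of a threshold. The idea is that $q\cdot\sigma_i$ becomes nearly the same for all particles, although the particles remain spread over the sphere. Its equilibrium precedent is Stanley's derivation of the spherical model from spins of large dimension [14]. Ikeda recently imposed a spherical constraint by hand on randomly coupled phase oscillators [15]. We derive the spherical dynamics from Eq. (2) and control the error uniformly in time. Section II defines the distributions, Section III contains the proofs and Section IV gives explicit diagrams.

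## II. Natural frequencies in $D$ dimensions

We work at $N=\infty$. A particle is a sample of $(\mathbf W,\sigma_0)$, with initial position $\sigma_0$ independent of $\mathbf W$. Writing $\mathbb E$ for the population average,

$$\dot\sigma=\mathbf W\sigma+q-\lambda\sigma,\qquad\lambda=q\cdot\sigma,\qquad q=\mathbf Kp,\qquad p=\mathbb E\sigma .\tag{3}$$

Picard iteration for $e^{-\mathbf Wt}\sigma$ gives a unique global solution. We set $p_0=p(0)$ and let $k>0$ bound the operator norm of $\mathbf K$. The field $q(t)$ is not random, and $|q|\le k$. For $\operatorname{Re}s>0$ define

$$\Phi(t)=\mathbb E\,e^{\mathbf Wt},\qquad G(s)=\mathbb E\,(s-\mathbf W)^{-1},\qquad\Lambda(s)=1-G(s)\mathbf K .\tag{4}$$

We call the population *self-averaging with parameter* $\varepsilon$ if, for all unit vectors $a,a'$ and all $t\ge0$,

$$\operatorname{Var}(a\cdot e^{\mathbf Wt}a')\le\varepsilon^2(1+t)^2,\qquad\operatorname{Var}(a\cdot\sigma_0)\le\varepsilon^2 .\tag{5}$$

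Conditioning on $\mathbf W$ then gives $\operatorname{Var}(a\cdot e^{\mathbf Wt}\sigma_0)\le2\varepsilon^2(1+t)^2$.

Any initial order parameter is allowed. For example, particles spread uniformly on the section $\sigma_0\cdot p_0=|p_0|^2$ of the sphere have variances at most $1/(D-1)$. The condition on $\mathbf W$ holds with $\varepsilon^2=O(1/D)$ in the following two families.

**(i) Independent plane rotations.** Let $D=2n$, identify $\mathbb R^D$ with $\mathbb C^n$, and let $\mathbf Q$ be the real matrix of multiplication by $i$. Choose a Haar-random unitary basis, let $P_l$ project on the complex line of its $l$-th vector, and set

$$\mathbf W=\sum_{l=1}^n\omega_l\,\mathbf QP_l ,\tag{6}$$

with independent $\omega_l$ drawn from an arbitrary density $g$. For $D=2$ this is the planar model of [7]. In every even dimension $\Phi(t)=\int g(\omega)e^{\omega\mathbf Qt}d\omega$, even conditionally on the basis. For a unit vector $a$,

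$$\mathbb E|P_la|^4=\frac{2}{n(n+1)} .\tag{7}$$

The first variance in (5) is therefore at most $\sum_l\mathbb E|P_la|^2|P_la'|^2\le4/D$.

**(ii) Independent entries.** Let the entries above the diagonal be independent Gaussian or uniform variables, as in [4,7], with arbitrary means and variance $\Delta^2/D$. This scaling keeps the spectral width of the random part of order $\Delta$. The dimension may be even or odd. The gradient of $a\cdot e^{\mathbf Wt}a'$ with respect to the entries is $\int_0^t(x_iy_j-x_jy_i)\,ds$, where $x=e^{-\mathbf W(t-s)}a$ and $y=e^{\mathbf Ws}a'$. Its length is at most $t$, so the Poincaré inequality bounds the variance by $2\Delta^2t^2/D$.

## III. Exact results

### A. Dimensional reduction

Let $H$ be the Hilbert space of vector functions of $(\mathbf W,\sigma_0)$, with $\langle x,y\rangle=\mathbb E\,x\cdot y$. Ordinary vectors are constant functions, and $e^{\mathbf Wt}$ acts isometrically. Differential equations in $H$ are understood in the frame rotating with $e^{\mathbf Wt}$, so $\mathbf W$ need not have finite moments.

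Define

$$\mathcal Lx=\mathbf Wx+\mathbf K\,\mathbb Ex .$$

Along its flow $\frac{d}{dt}\|x\|^2=2\,\mathbb Ex\cdot\mathbf K\mathbb Ex$, so norms change at a rate at most $k$. The mean $Y(t)=\mathbb E\,e^{\mathcal Lt}\sigma_0$ solves

$$Y(t)=\Phi(t)p_0+\int_0^t\Phi(t-s)\mathbf KY(s)\,ds .\tag{8}$$

The normalized solution $e^{\mathcal Lt}\sigma_0/\|e^{\mathcal Lt}\sigma_0\|$, a flow of Oja's type [16], has mean

$$p_\infty(t)=\frac{Y(t)}{\sqrt{1+2\int_0^tY\cdot\mathbf KY\,ds}} .\tag{9}$$

The radicand is at least $1-|p_0|^2$, because $\sigma_0-p_0$ evolves freely and stays orthogonal to all functions of $\mathbf W$.

To compare $p$ with $p_\infty$, we introduce $z\in H$, driven by the *true* field:

$$\dot z=\mathbf Wz+q-\mu z,\qquad\mu=\langle q,z\rangle,\qquad z(0)=\sigma_0 .\tag{10}$$

Then $\|z\|=1$. With $r=p-\mathbb Ez$ and $Z=z\exp\int_0^t\mu$, we have exactly

$$\dot Z=\mathcal LZ+\|Z\|\,\mathbf Kr .\tag{11}$$

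It remains to bound $r$.

**Closure estimate.** *Assume (5). Given $k,b>0$ and $B\ge0$, there is $\delta>0$, depending only on these numbers, with the following property. Suppose that*

$$\int_s^t\mu\ge b(t-s)-B\qquad(0\le s\le t\le T),\tag{12}$$

*and that for $T_0<t\le T$ the field $q(t)$ is within $\delta$ of a fixed subspace of dimension at most two. Then*

$$\|\sigma-z\|\le C\varepsilon,\qquad|r|\le C\varepsilon^2\qquad\text{on }[0,T],\tag{13}$$

*where $C$ depends only on $k,b,B,T_0$.*

We prove this in three steps.

*Step 1: perturbations of $z$ decay.* Let $\mathcal U(t,s)$ be the propagator of

$$\dot d=(\mathbf W-\mu)d-\langle q,d\rangle z .$$

Its solutions satisfy

$$\tfrac{d}{dt}\langle z,d\rangle=-2\mu\langle z,d\rangle,\qquad\tfrac{d}{dt}\|d\|\le-\mu\|d\|+k|\langle z,d\rangle| .$$

Integrating and using (12),

$$\|\mathcal U(t,s)\|\le C_1e^{-b(t-s)},\qquad C_1=e^B(1+ke^B/b).\tag{14}$$

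*Step 2: the rate $\lambda$ is close to $\mu$.* Fix one particle, with rate $\lambda(t)$. Put $h=\lambda-\mu$ and $m(s,t)=\exp(-\int_s^t\lambda)$. Let $x\in H$ solve

$$\dot x=\mathbf Wx+q-\lambda(t)x,\qquad x(0)=\sigma_0 .$$

Thus $x$ is a whole population evolving with the rate of the chosen particle. For that particle define $X(t)=e^{\mathbf Wt}-\Phi(t)$ and $f(t)=e^{\mathbf Wt}\sigma_0-\Phi(t)p_0$. Variation of constants, applied to its position and to $x$, gives

$$\varphi(t):=\lambda-\langle q,x\rangle=m(0,t)\,q(t)\cdot f(t)+\int_0^tm(s,t)\,q(t)\cdot X(t-s)q(s)\,ds .\tag{15}$$

The difference $d=x-z$ obeys

$$h=\langle q,d\rangle+\varphi,\qquad\dot d=(\mathbf W-\mu)d-\langle q,d\rangle z-\varphi z-hd,\qquad d(0)=0 .\tag{16}$$

We measure the forcing by

$$\psi(t)=e^{-bt/2}|q(t)\cdot f(t)|+\int_0^te^{-b(t-s)/2}|q(t)\cdot X(t-s)q(s)|\,ds .$$

By (5), its root mean square over particles is at most $C\varepsilon$ at each time.

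Let $[h]_t$ be the largest integral of $|h|$ over a subinterval of $[0,t]$ of length at most one, and put $h_0=b/(2C_1)$. While $[h]_t\le h_0$, we have $C_1\int_s^t|h|\le\frac b2(t-s+1)$. Hence $m(s,t)\le Ce^{-b(t-s)/2}$ and $|\varphi|\le C\psi$. Equations (14) and (16) and Gronwall's inequality give

$$\|d(t)\|\le C_1\int_0^te^{-b(t-s)+C_1\int_s^t|h|}\,|\varphi(s)|\,ds ,$$

and therefore

$$|h(t)|\le C\psi(t)+C\int_0^te^{-b(t-s)/2}\psi(s)\,ds .\tag{17}$$

In particular $[h]_t\le C_2[\psi]_T$, where $C_2$ depends only on $k,b,B$. Call the particle *regular* if $[\psi]_T\le h_0/(2C_2)$. By continuity, a regular particle satisfies (17) on all of $[0,T]$.

We now bound the fraction of irregular particles independently of $T$. Let $\Pi$ project on the subspace in the hypothesis, and set

$$\Xi=\int_0^\infty e^{-b\tau/2}\|\Pi X(\tau)\Pi\|\,d\tau .$$

Only four matrix elements are involved, so $\mathbb E\,\Xi^2\le C\varepsilon^2$. For $t>T_0+T_1$, split the integral defining $\psi$ at $s=t-T_1$. Since $\|X\|,|f|\le2$,

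$$\psi(t)\le C_3(\delta+e^{-bT_1/2})+k^2\Xi ,$$

where $C_3$ depends only on $k,b$. Choose $\delta$ and $T_1$ so that the first term is at most $h_0/(4C_2)$. Then

$$[\psi]_T\le\frac{h_0}{4C_2}+k^2\Xi+\int_0^{T_0+T_1}\psi\,dt .$$

By Chebyshev's inequality, irregular particles have probability at most $C\varepsilon^2$. We use $|h|\le2k$ for them and (17) for the others, obtaining

$$\mathbb E\,h(t)^2\le C\varepsilon^2\qquad(0\le t\le T).\tag{18}$$

*Step 3: averaging gains a factor $\varepsilon$.* The difference $y=\sigma-z$ solves $\dot y=(\mathbf W-\mu)y-h\sigma$. By (12) and (18), $\|y\|\le C\varepsilon$. Since $\mathbb Eh=\langle q,y\rangle$, we can write $y=y_1+y_2$, with zero initial values and

$$\dot y_1=(\mathbf W-\mu)y_1-(h-\mathbb Eh)\sigma,$$

$$\dot y_2=(\mathbf W-\mu)y_2-\langle q,y_2\rangle z-(q\cdot\mathbb Ey_1)z-\langle q,y\rangle y .$$

For a unit vector $a$,

$$a\cdot\mathbb Ey_1(t)=-\int_0^te^{-\int_s^t\mu}\operatorname{Cov}\big(h(s),\,a\cdot e^{\mathbf W(t-s)}\sigma(s)\big)\,ds .$$

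By (10) and (12), $z(s)$ is a superposition of $e^{\mathbf Ws}\sigma_0$ and $e^{\mathbf W(s-u)}q(u)$ with nonrandom, exponentially decaying weights. So (5) bounds the standard deviation of $a\cdot e^{\mathbf W\tau}z(s)$ by $C\varepsilon(1+\tau)$. The same bound holds for $\sigma=z+y$. Together with (18), this gives $|\mathbb Ey_1|\le C\varepsilon^2$.

The last two terms in the equation for $y_2$ are now $O(\varepsilon^2)$, and (14) gives $\|y_2\|\le C\varepsilon^2$. Since $r=\mathbb Ey_1+\mathbb Ey_2$, this proves (13).

On a finite interval the hypotheses always hold, with $b=1$, $B=(k+1)T$ and $T_0=T$. Equation (11) then gives $Z-e^{\mathcal Lt}\sigma_0=O(\varepsilon^2)$. Both vectors have norms between $e^{-kT}$ and $e^{kT}$, so we may normalize them.

**Result 1.** *For every coupling matrix and every population satisfying (5),*

$$|p(t)-p_\infty(t)|\le C(k,T)\,\varepsilon^2\qquad(0\le t\le T).$$

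### B. Phase diagram: synchronized states

The phases are determined by the roots of

$$\det\Lambda(s)=0 .\tag{19}$$

Each half-plane $\operatorname{Re}s\ge\gamma'>0$ contains finitely many roots, since $G(s)\to0$ at infinity there. Suppose that the leading root $s_1=\gamma+i\Omega$, with $\gamma>0$ and $\Omega\ge0$, is simple and unique up to conjugation. Choose $0<\gamma'<\gamma$ larger than the real parts of all other roots. Let $M$ bound $\|\Lambda^{-1}\|$ on the line $\operatorname{Re}s=\gamma'$, and let $v$ span $\ker\Lambda(s_1)$.

The Laplace transform of $Y$ is $\Lambda^{-1}Gp_0$. We assume that its residue at $s_1$ has length at least $c_0>0$. The residue vanishes only on a proper subspace of vectors $p_0$, because $\Lambda^{-1}=1+\Lambda^{-1}G\mathbf K$ has a pole at $s_1$.

In this subsection constants depend only on $k,\gamma',M,c_0$ and on positive lower bounds for $\gamma-\gamma'$ and, when it is nonzero, $\Omega$. They do not otherwise depend on $D$.

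We begin with the linear flow. Solving $(s-\mathcal L)x=u$ gives

$$(s-\mathcal L)^{-1}-(s-\mathbf W)^{-1}=(s-\mathbf W)^{-1}\mathbf K\Lambda(s)^{-1}\,\mathbb E\,(s-\mathbf W)^{-1},\tag{20}$$

where $\mathbb E$ is the averaging operator on $H$. Thus $s_1$ is a simple eigenvalue of $\mathcal L$. Its eigenvector is $w=(s_1-\mathbf W)^{-1}\mathbf Kv$, with $\mathbb Ew=v$. Normalize $\|w\|=1$, and let $\mathcal P$ be the spectral projection for $\{s_1,\bar s_1\}$.

Invert the Laplace transform (20) and move the contour to $\operatorname{Re}s=\gamma'$. The horizontal pieces vanish because $(s-\mathbf W)^{-1}u\to0$. On the new contour use Cauchy–Schwarz and

$$\int\|(\gamma'+i\nu\pm\mathbf W)^{-1}u\|^2d\nu=\pi\|u\|^2/\gamma' .$$

This gives

$$\|e^{\mathcal Lt}(1-\mathcal P)\|\le M_1e^{\gamma't},\qquad M_1=1+\frac{kM}{2\gamma'} .\tag{21}$$

In particular $\|\mathcal P\|\le1+M_1$.

Write $\mathcal PZ=\operatorname{Re}(\zeta w)$ with $\zeta=|\zeta|e^{i\theta}$, taking $w$ and $\zeta$ real if $\Omega=0$. Let $R(\theta)=\|\operatorname{Re}(e^{i\theta}w)\|$. In the real case $R=1$ at the relevant angles $0$ and $\pi$. In the complex case

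$$R(\theta)^2+R(\theta+\pi/2)^2=1,\qquad R(\theta+\pi/2)\le e^{k\pi/(2\Omega)}R(\theta),$$

where the inequality follows from $\|e^{\mathcal Lt}\|\le e^{kt}$. So $R$ is bounded below, and $|\zeta|$ is comparable with $\|\mathcal PZ\|$.

Integrating $\frac{d}{dt}\|x\|^2=2\,\mathbb Ex\cdot\mathbf K\mathbb Ex$ over $t<0$ along $x=\operatorname{Re}(e^{i\theta+s_1t}w)$, we find

$$R(\theta)^2=\frac{\operatorname{Re}(v^\dagger\mathbf Kv)}{2\gamma}+\operatorname{Re}\frac{e^{2i\theta}\,v^T\mathbf Kv}{2s_1}.\tag{22}$$

The candidate for the synchronized state is

$$p_*(\theta)=\frac{\operatorname{Re}(e^{i\theta}v)}{R(\theta)} .\tag{23}$$

With $R$ given by (22), this expression does not depend on the length of $v$.

Now suppose that $|r|\le\eta$ on $[0,T]$. By (11) and (21), $|\dot\zeta-s_1\zeta|\le C\eta\|Z\|$ and

$$\|(1-\mathcal P)Z(t)\|\le F(t):=M_1e^{\gamma't}+M_1k\eta\int_0^te^{\gamma'(t-s)}\|Z(s)\|\,ds .$$

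Since $\|Z\|\le|\zeta|+F$, the ratio $\chi=F/|\zeta|$ satisfies

$$\dot\chi\le-(\gamma-\gamma')\chi+C\eta(1+\chi)^2,\qquad\chi(0)\le M_1/c_0 .$$

For small $\eta$ it never exceeds $M_1/c_0$, and hence $\chi\le C(\eta+e^{-(\gamma-\gamma')t})$. It follows that $\|Z\|$ is comparable with $|\zeta|$, and that

$$|\dot\zeta/\zeta-s_1|\le C\eta,\qquad|p-p_*(\theta)|\le C\big(\eta+e^{-(\gamma-\gamma')t}\big).\tag{24}$$

These bounds supply the hypotheses of the closure estimate. Since $\int_s^t\mu=\log(\|Z(t)\|/\|Z(s)\|)$, condition (12) holds with $b=\gamma'$ and a constant $B$ independent of $T$ and of small $\eta$. This fixes $\delta$. Next fix $\eta$ small and $T_0$ large enough that, by (24), $q(t)$ is within $\delta$ of $\mathbf K\operatorname{span}(\operatorname{Re}v,\operatorname{Im}v)$ for $t>T_0$.

The closure estimate then gives $|r|\le C\varepsilon^2$, which is less than $\eta/2$ for small $\varepsilon$. As $r$ is continuous and $r(0)=0$, it never reaches $\eta$. We may therefore use (24) for all times, with $\eta=C\varepsilon^2$.

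**Result 2.** *Under the assumptions of this subsection there are $\varepsilon_0,C>0$ such that, if (5) holds with $\varepsilon\le\varepsilon_0$, then for all $t\ge0$*

$$|p(t)-p_*(\theta(t))|\le C\big(\varepsilon^2+e^{-(\gamma-\gamma')t}\big),\qquad|\dot\theta-\Omega|\le C\varepsilon^2 .\tag{25}$$

There are exactly three possibilities for the state (23).

- **S.** If $\Omega=0$, it is static, with $p_*=\pm v\sqrt{\gamma/(v\cdot\mathbf Kv)}$.
- **R.** If $\Omega>0$, it rotates with constant modulus precisely when

$$\frac{v^Tv}{v^\dagger v}=\frac{\gamma}{s_1}\,\frac{v^T\mathbf Kv}{\operatorname{Re}(v^\dagger\mathbf Kv)} .\tag{26}$$

- **A.** If $\Omega>0$ and (26) fails, it is active, and its modulus oscillates with frequency $2\Omega$.

Condition (26) follows by comparing (22) with $2|\operatorname{Re}(e^{i\theta}v)|^2=v^\dagger v+\operatorname{Re}(e^{2i\theta}v^Tv)$. Every active orbit is an ellipse, possibly degenerate, since it is the image of a unit circle in $H$ under the linear map $\mathbb E$.

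### C. Phase diagram: the disordered state

We now take family (i), with $g$ smooth and all its derivatives integrable. This includes the Lorentzian and the Gaussian, and makes $\Phi$ decay faster than any power. We follow the Volterra-equation approach to Landau damping developed for the planar model [17], with estimates that are uniform in $D$.

Suppose that (19) has no root with $\operatorname{Re}s\ge0$. By the weighted Paley–Wiener theorem [18], the equation $p=f+\Phi*\mathbf Kp$ has the solution $p=f+\mathcal R*f$, with $\int_0^\infty(1+t)^4\|\mathcal R\|\,dt\le M$ for some finite $M$. Here $*$ is convolution on $[0,t]$. In the norm $\|f\|_*=\sup(1+t)^4|f(t)|$, taken over any interval $[0,T]$, this gives $\|p\|_*\le(1+M)\|f\|_*$.

Put $\xi=e^{-\mathbf Wt}\sigma$ and $\tilde q=e^{-\mathbf Wt}q$. Then $\dot\xi=\tilde q-\lambda\xi$ with $\lambda=\tilde q\cdot\xi$, and

$$p=\Phi p_0+\Phi*\mathbf Kp-V,\qquad V(t)=\int_0^t\mathbb E\big[\lambda(s)\,e^{\mathbf Wt}\xi(s)\big]\,ds .\tag{27}$$

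Assume that $\|q\|_*\le A$ on $[0,T]$. Up to Eq. (29), constants depend only on $A$ and $g$.

Let $\partial=\partial/\partial\omega_l$ and $L_j(s)=(1+s)^{\max(j-2,0)}$. Then $L_iL_j\le L_{i+j}$ and $\int_0^s|\partial^j\tilde q|\le AL_j(s)$. Differentiate the equation for $\xi$ up to five times. The highest derivative has a coefficient bounded by the integrable function $2|q|$. Induction and Gronwall's inequality therefore give

$$|\partial^j\xi(s)|+\int_0^s|\partial^j\lambda|\le CL_j(s).$$

Consequently $|\partial^jm(u,s)|\le CL_j(s)$. From $P_l\xi(s)=m(0,s)P_l\sigma_0+\int_0^sm(u,s)P_l\tilde q(u)\,du$ we obtain

$$|\partial^jP_l\xi(s)|\le CL_j(s)\rho_l,\qquad\rho_l=|P_l\sigma_0|+\int_0^T(1+u)^2|P_lq(u)|\,du .\tag{28}$$

Minkowski's inequality gives $\sum_l\rho_l^2\le(1+A)^2$.

For a unit vector $a$, write $a\cdot e^{\mathbf Wt}\xi=\sum_lP_la\cdot e^{\omega_l\mathbf Qt}P_l\xi$. In the $l$-th term of $a\cdot V$, split the rate as

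$$\lambda=(1-P_l)\tilde q\cdot\xi+P_lq\cdot e^{\omega_l\mathbf Qs}P_l\xi .$$

In the first part, $(1-P_l)\tilde q$ does not depend on $\omega_l$. Five integrations by parts in $\omega_l$, together with $\sum_l|P_la|\rho_l\le1+A$, bound its total contribution to the integrand by $C|q(s)|L_5(s)(1+t)^{-5}$.

The second part contains the factors $e^{\pm i\omega_l(t\pm s)}$. After $j$ integrations by parts, its contribution is at most

$$\frac{CL_j(s)}{(1+t-s)^j}\sum_l\mathbb E\big[|P_lq(s)|\,|P_la|\,\rho_l^2\big]\le\frac CD\,\frac{L_j(s)|q(s)|}{(1+t-s)^j},$$

by Hölder's inequality and (7). Take $j=5$ for $s\le t/2$ and $j=2$ otherwise. Integration over $s$ yields

$$(1+t)^4|V(t)|\le C_A\left[\frac{\log(2+t)}{1+t}+\frac1D\right].\tag{29}$$

This controls late times, and Result 1 controls early times. Let $|p_0|<1$. By (8) and (9),

$$\|p_\infty\|_*\le\frac{(1+M)\|\Phi\|_*}{\sqrt{1-|p_0|^2}} .$$

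Hence $V_\infty=\Phi p_0+\Phi*\mathbf Kp_\infty-p_\infty$ satisfies $\|V_\infty\|_*\le A_1$ on $[0,\infty)$, with $A_1$ independent of $D$. Set

$$A=2k(1+M)(\|\Phi\|_*+A_1+1).$$

Choose $T_*$ so that the first term on the right of (29) is at most $1/2$ for $t\ge T_*$. Then take $D$ so large that $C_A/D\le1/2$ and, by Result 1, $\|V-V_\infty\|_*\le1$ on $[0,T_*]$. Now $\|V\|_*\le A_1+1$ on $[0,T]$, and (27) gives $\|q\|_*\le A/2$. By continuity the bound holds for all times.

**Result 3.** *Consider family (i) with $g$ as above, $|p_0|<1$, and (5) with $\varepsilon^2=4/D$. If (19) has no root with $\operatorname{Re}s\ge0$, then $|p(t)|\le C(1+t)^{-4}$ for all $t$ whenever $D\ge D_0$. The constants depend only on $k,M,g$ and $1-|p_0|$.*

The initial order parameter need not be small here. If it is small, the same estimates apply in each fixed even dimension. Let $\Sigma=\mathbb E\,\sigma_0\sigma_0^T-1/D$. The integrand of $V$ is $\mathbb E[e^{\mathbf Wt}\xi\xi^Te^{-\mathbf Ws}]q(s)$, and inside this average we may replace $\xi\xi^T$ by

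$$1/D+\Sigma+(\xi\xi^T-\sigma_0\sigma_0^T).$$

The first term contributes exactly $\Phi*q/D$. For $A\le1$, the induction above gives $|\partial^j(\xi-\sigma_0)|\le CAL_j$, since every source term contains $\tilde q$ or one of its derivatives. The same integrations by parts now give

$$\|V-\Phi*q/D\|_*\le C_DA(A+\|\Sigma\|).$$

The linear part of (27) thus has the dispersion relation

$$\det\big[1-(1-1/D)\,G(s)\mathbf K\big]=0 .\tag{30}$$

If it has no root with $\operatorname{Re}s\ge0$, then $\|q\|_*\le C'[\,|p_0|+A(A+\|\Sigma\|)]$, where we may take $C'\ge k$. For small $|p_0|$ and $\|\Sigma\|$, the choice $A=4C'|p_0|$ closes the continuity argument. If instead (30) has a root with $\operatorname{Re}s>0$, the linearized equation has exponentially growing solutions.

**Result 4.** *Consider family (i) with $g$ as above, in any even dimension and with any $\mathbf K$. If (30) has no root with $\operatorname{Re}s\ge0$, then $p(t)=O(t^{-4})$ whenever $|p_0|$ and $\|\Sigma\|$ are sufficiently small. If it has a root with $\operatorname{Re}s>0$, the uniform state is linearly unstable.*

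The linear part of this statement extends the scalar-coupling calculation of [4].

## IV. Explicit phase diagrams

In Subsections A and B we use family (i). We take $\mathbf K$ block diagonal in the coordinate planes, with blocks from a fixed finite list and with the block of the leading root occurring once. The roots and the constants $\gamma',M$ are then independent of $D$. As in [7], a general block is written

$$K\begin{pmatrix}\cos\alpha&\sin\alpha\\-\sin\alpha&\cos\alpha\end{pmatrix}+J\begin{pmatrix}-\cos\beta&\sin\beta\\\sin\beta&\cos\beta\end{pmatrix}.\tag{31}$$

### A. Lorentzian distribution

For center $\omega_0$ and half-width $\Delta>0$ we have $\Phi(t)=e^{(\omega_0\mathbf Q-\Delta)t}$. For any $\mathbf K$, block diagonal or not, Eqs. (8) and (9) reduce to

$$\dot p_\infty=(\mathbf K+\omega_0\mathbf Q-\Delta)\,p_\infty-(p_\infty\cdot\mathbf Kp_\infty)\,p_\infty .\tag{32}$$

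This is the high-dimensional counterpart of the Ott–Antonsen equation. The roots are eigenvalues of $\mathbf K+\omega_0\mathbf Q-\Delta$. For the block (31) these are

$$s_\pm=K\cos\alpha-\Delta\pm\sqrt{J^2-\varpi^2},\qquad\varpi=\omega_0-K\sin\alpha .$$

Define $\Delta_c=K\cos\alpha+\operatorname{Re}\sqrt{J^2-\varpi^2}$ for the leading block, and suppose it is positive. Results 2 and 3 give the whole $\omega_0\times\Delta$ plane, apart from the boundary lines:

| Region | Phase | Squared modulus of $p$ |
|---|---|---|
| $\Delta>\Delta_c$ | D | $0$ |
| $\Delta<\Delta_c$, $\varpi^2<J^2$ | S | $1-\Delta/\Delta_c$ |
| $\Delta<\Delta_c$, $J=0$, $\varpi\ne0$ | R | $1-\Delta/\Delta_c$ |
| $\Delta<\Delta_c$, $\varpi^2>J^2>0$ | A | Eq. (33) |

To obtain the last column, note that the eigenvalue equation gives $\operatorname{Re}(v^\dagger\mathbf Kv)=(\gamma+\Delta)v^\dagger v$ and $v^T\mathbf Kv=(s_1+\Delta)v^Tv$. For complex roots, the phase of $v$ can be chosen so that $v^Tv/v^\dagger v=\ell:=|J/\varpi|$. Equation (23) becomes

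$$\frac1{|p_*|^2}=1+\Delta\,\frac{1/\gamma+\ell\operatorname{Re}(e^{2i\theta}/s_1)}{1+\ell\cos2\theta},\qquad\Omega=\sqrt{\varpi^2-J^2}.\tag{33}$$

This gives the period and the full waveform of the active state.

By Result 4, the exact stability threshold of the uniform state in even dimension $D$ is the maximum over blocks of

$$\Delta_c(D)=cK\cos\alpha+\operatorname{Re}\sqrt{c^2J^2-(\omega_0-cK\sin\alpha)^2},\qquad c=1-\frac1D .\tag{34}$$

At $D=2$ this is the straight line and semicircle found in [7].

### B. Gaussian and uniform distributions

For general $g$, put $G_\pm(s)=\int g(\omega)(s\mp i\omega)^{-1}d\omega$. In the eigenbasis of $\mathbf Q$, Eq. (19) for one block reads

$$(1-Ke^{-i\alpha}G_+)(1-Ke^{i\alpha}G_-)=J^2G_+G_- .\tag{35}$$

For a Gaussian of standard deviation $\Delta$,

$$G_\pm=\frac1\Delta\sqrt{\frac\pi2}\;e^{x_\pm^2}\operatorname{erfc}x_\pm,\qquad x_\pm=\frac{s\mp i\omega_0}{\sqrt2\,\Delta}.$$

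For a uniform distribution of full width $\Delta$,

$$G_\pm=\frac2\Delta\arctan\frac{\Delta}{2(s\mp i\omega_0)} .$$

In both cases the nonlinear synchronized state follows by inserting the leading root of (35) and its null vector into (23).

For the uniform distribution with $J=0$ and $K>0$, the root is elementary. The arctangent maps the right half-plane bijectively onto the strip with real part in $(0,\pi/2)$. An unstable root therefore exists exactly when $0<\Delta\cos\alpha<\pi K$. Up to conjugation it is $i\omega_0+\frac\Delta2\cot(\Delta e^{i\alpha}/2K)$. When it is not real, the state is a rotation with

$$|p_*|^2=\frac{\Delta}{2K\cos\alpha}\;\frac{\sin(\Delta\cos\alpha/K)}{\cosh(\Delta\sin\alpha/K)-\cos(\Delta\cos\alpha/K)} .\tag{36}$$

### C. Independent entries

Take family (ii) with zero means, and $\mathbf K=\mathbf K_0\oplus0$ for any fixed real matrix $\mathbf K_0$. Invariance under signed permutations makes $G$ a scalar. By the semicircle law [19], it converges as $D\to\infty$ to the solution of $1/G=s+\Delta^2G$ that vanishes at infinity. The convergence is uniform on $\operatorname{Re}s\ge\gamma'$, so Result 2 applies with uniform constants whenever the limiting leading root is simple and unique up to conjugation.

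The limiting $G$ maps the right half-plane onto the half-disc $\operatorname{Re}G>0$, $|G|<1/\Delta$. An eigenvalue $\nu$ of $\mathbf K_0$ thus produces an unstable root exactly when $\operatorname{Re}\nu>0$ and $|\nu|>\Delta$. That root is

$$s=\nu-\frac{\Delta^2}{\nu},\qquad\operatorname{Re}s=\Big(1-\frac{\Delta^2}{|\nu|^2}\Big)\operatorname{Re}\nu .\tag{37}$$

The system selects the eigenvalue that maximizes this rate, and $v$ is its eigenvector. The limiting state is static if $\nu$ is real, and rotating if $v^Tv=0$. In both cases $|p_*|^2=1-\Delta^2/|\nu|^2$. Otherwise it is active, because $\nu/s$ is not real and (26) fails.

The selected eigenvalue need not be the leading eigenvalue of $\mathbf K$, in contrast with identical particles [6]. Let $\mathbf K_0$ have the $3\times3$ form used in [7], with a rotation block of eigenvalues $a_1e^{\pm i\alpha}$ and a real eigenvalue $a_2$. If $0<a_1\cos\alpha<a_2<a_1$, the static state gives way to rotation at

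$$\Delta^2=a_1a_2\,\frac{a_2-a_1\cos\alpha}{a_1-a_2\cos\alpha}<a_2^2 .\tag{38}$$

There $|p_*|^2$ jumps from $1-\Delta^2/a_2^2$ up to $1-\Delta^2/a_1^2$. Widening the frequency distribution can therefore increase synchronization discontinuously.

The original model of [4], with Gaussian entries and $\mathbf K=k\cdot1$, is also covered when the initial distribution is symmetric about $p_0\ne0$. By uniqueness, $p$ stays on that axis, so $\mathbf K$ can be replaced by its rank-one restriction. For $k>\Delta$ we obtain $|p_*|^2=1-\Delta^2/k^2$ in the limit of large $D$, whether even or odd.

## V. Conclusions

In high dimensions, the matrix-coupled Kuramoto model with self-averaging frequencies reduces to the linear equation (8) and the normalization (9). The leading root of one determinant then fixes the type, amplitude and period of the synchronized state.

For smooth distributions of plane rotations, Results 2 and 3 prove that, away from degenerate parameters and for large $D$, the only outcomes are the four phases observed in [7]. In the limit, the phase is the same for almost every initial order parameter, so the coexistence found in the plane [8] is absent. Result 4 carries the exact stability boundary of the uniform state from the planar Lorentzian model to every even dimension and every such distribution.

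These results have limits. Result 2 keeps the order parameter within $O(1/D)$ of an explicit orbit, but does not assert convergence to an exactly periodic one at finite $D$. Only the finite-time Result 1 applies in general to marginal, multiple or tied leading roots, and to the disordered region of uniform distributions and of family (ii). The synchronized regions for broad distributions in $D=3$ and $D=4$ remain without an exact solution.
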